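# Hashed Randomness: Deciding Error Bounds and Expected Running Times of Higher-Order Probabilistic Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A program logic such as Eris certifies an error bound supplied by its user. Computing the best bound is a different problem. For higher-order recursion with fresh coins, even almost-sure termination is undecidable at order two.

We show that this obstacle disappears when randomness is obtained by applying an ideal hash function to a key. We consider simply typed recursive programs over finite data in which every call carries one unbounded, stack-valued key. Closures capture keys and may be copied and called without restriction. At every type order, the probability of any monadic second-order property of such a program is a computable algebraic number. Exact error bounds are therefore computable, and almost-sure termination is decidable. For safe programs of every order, we also decide whether the expected running time is finite, and we compute it and its higher moments.

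For fresh coins we obtain a decidable class of programs, containing the first-order and the affine ones, on which all ω-regular probabilities are computable.

## 1 Introduction

A randomized program is usually correct only up to some probability of error. Aguirre et al. [1] introduced Eris, a separation logic in which this probability is a resource called an *error credit*. In its partial-correctness version, ε credits bound the probability of a wrong result by ε. In its total version they also cover divergence, so a proof for every ε > 0 establishes almost-sure termination. Eris applies to a rich higher-order language, but the user must find both ε and the proof.

It is natural to ask when an algorithm can find ε. Two theories give partial answers. For *deterministic* simply typed recursive programs over finite data, monadic second-order (MSO) model checking is decidable at every order [20]. For *first-order* probabilistic recursive programs, ω-regular probabilities are computable algebraic numbers [10, 11].

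The direct combination fails. Kobayashi, Dal Lago and Grellois [16] proved that almost-sure termination of probabilistic higher-order recursion schemes (PHORS) is undecidable at order two. Decidability has since been recovered by type systems that limit the use of functional arguments [7, 18].

We place no limit on functional arguments, and change how randomness is obtained. Several case studies in [1] rely on an ideal hash function, which samples a value when it first sees a key and repeats that value afterwards. We make this the source of all randomness. A closure then behaves in the same way each time it is called, and a program asks for new randomness by moving to a new key.

*Error bounds at every order.* Our first result (Theorem 3.2) computes the probability of every MSO property of such a program. It contains the two classical results above as special cases. Once the language is identified, the proof is short: it combines the transfer theorem of Salvati and Walukiewicz [23] with the probabilistic Rabin theorem of Niwiński, Parys and Skrzypczak [19].

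*Expected running time.* Running time is not an MSO property. A program that reads n keys may run for a tower of exponentials in n, and repeated calls of one closure are perfectly correlated, so an equation for one moment can involve higher moments. Our second result (Theorem 5.2) nevertheless decides finiteness of every moment, and computes it, for safe programs of all orders.

The proof shows that either the cost is counted by a finite tree automaton on the keys that were read, or it outgrows every exponential in their number. In the second case the expectation is infinite, because any particular outcome on n keys has probability at least exponential in −n.

*Scope.* These results do not cover the full language of Eris, which is Turing complete, or arbitrary PHORS, for which they are false. We have not been able to remove the safety assumption from the running-time theorem. The algorithms are non-elementary, as is already unavoidable without randomness [20].

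*Contributions.* We provide:

- A higher-order language with hashed randomness for which quantitative MSO model checking is decidable.
- A decision procedure for positive almost-sure termination of its safe programs, with exact computation of all moments of the running time.
- Exact collision probabilities and expected collision budgets for its programs.
- A decidable class of PHORS whose ω-regular probabilities are computable.

*Outline.* Section 2 defines the language and states the results we cite. Section 3 treats error bounds, Section 4 gives case studies, and Section 5 treats termination and running time. The main proofs are in Section 6. Sections 7 and 8 discuss related and future work.

## 2 Preliminaries and the Language

### 2.1 Trees and Logic

Trees are ordered, labelled by a finite alphabet, of bounded degree, and possibly infinite. A *graph* has a root, and each vertex has a label and an ordered list of boundedly many successors. Its *unfolding* is its tree of paths.

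An *MSO transduction* defines a graph inside a tree by MSO formulas, taking as vertices a bounded number of copies of each node. We say that a node *carries* its copies. Formulas about the graph translate effectively into formulas about the tree. A *step* is a transduction followed by unfolding.

For a formula ψ(Z₁,…,Z_l) and a tree s, let #ψ(s) be the number of tuples of *finite* sets that satisfy ψ in s.

We use four known results.

**Fact 1** (Rabin [21]; composition, Shelah [24]). MSO satisfiability over labelled trees is decidable. From ψ(Z̄) one can compute a finite set of MSO-definable *types* with the following properties. Every tree with sets Z̄ has exactly one type, and this type determines whether ψ holds. The type is computable from the label of the root, its membership in the sets, and the types of the subtrees at its children.

**Fact 2** (Courcelle and Walukiewicz [6]). From an MSO sentence φ one can compute a formula that holds at a vertex of a graph exactly when the unfolding from that vertex satisfies φ. Hence MSO sentences translate backwards through steps.

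**Fact 3** (Salvati and Walukiewicz [23]). Fix a finite first-order signature and finite sets of simple types and typed variables. From an MSO sentence φ one can compute an MSO sentence φ′ with the following property. For every closed, possibly infinite, λ-term M of ground type over these data, the Böhm tree of M satisfies φ if and only if M satisfies φ′.

**Fact 4** (Niwiński, Parys and Skrzypczak [19]). Label the infinite binary tree independently and uniformly from a finite alphabet. The probability that it satisfies a given MSO sentence is an algebraic number, computable from the sentence.

Fact 4 extends to any finite degree and any rational label distribution. Embed the tree in the binary tree by a fixed-length code, and represent each label by a suitable number of equally likely ones.

### 2.2 Language Definition and Operational Semantics

Types are σ ::= o | σ → σ. The *ground* type o has order 0, and ord(σ → τ) = max(ord σ + 1, ord τ). Finite data are encoded as usual; for example, Booleans have type o → o → o.

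Fix a finite alphabet Γ. A *key* is a word k ∈ Γ\*. We write top(k) for its last letter, with top(ε) = ε. A *move* is one of the maps

$$\mathsf{stay}(k)=k,\qquad \mathsf{push}_\gamma(k)=k\gamma,\qquad \mathsf{pop}(k\gamma)=k,\quad \mathsf{pop}(\varepsilon)=\varepsilon .$$

Fix also a finite set V with positive rational probabilities p(v). An *oracle* is a map h : Γ\* → V whose values are drawn independently from p. We regard it as a labelled tree.

**Definition 2.1.** A *keyed scheme* consists of:

- finitely many terminals, a terminal of rank r having type oʳ → o;
- finitely many typed nonterminals, including a start symbol S : o;
- for each nonterminal F : σ₁ → ⋯ → σ_j → o, each γ ∈ Γ ∪ {ε} and each v ∈ V, a *body* t_{F,γ,v}.

A body is an applicative term of type o. It is built from parameters x₁,…,x_j, terminals, and *calls* Gᵐ, where G is a nonterminal and m is a move. The order of the scheme is the largest order of a nonterminal.

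Given h, execution starts from S⟨ε⟩ and uses the rule

$$F\langle k\rangle\,u_1\cdots u_j\ \longrightarrow\ t_{F,\mathrm{top}(k),h(k)}\big[\,G\langle m(k)\rangle/G^m,\ \ u_i/x_i\,\big].$$

This rewrite *reads* k. For fixed h, the rules form a deterministic recursion scheme with infinitely many nonterminals F⟨k⟩. Let T(h) be its value tree, with leaves ⊥ where no terminal is ever produced.

A term may hold unboundedly many keys inside its closures. The restriction is only that each rule inspects one key. In the language of [1], the oracle is the lazily sampled hash table.

A scheme is *sequential* if its terminals are ok and fail, of rank 0, together with events of rank 1. Then T(h) is the trace of a single run. The run *terminates* if it reaches ok or fail. Its *partial error* is Pr[fail], and its *total error* is 1 − Pr[ok]. These are the quantities bounded by credits in the two versions of Eris.

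## 3 Computing Error Bounds

The first theorem says that a higher-order program, viewed as a test on its oracle, is no more expressive than MSO. We prove it in Section 6.1.

**Theorem 3.1 (Definability).** From a keyed scheme and an MSO sentence φ, one can compute an MSO sentence that holds of h if and only if T(h) ⊨ φ.

Fact 4 now gives the first main result.

**Theorem 3.2 (Model checking).** For every keyed scheme and MSO sentence φ, the probability that T(h) ⊨ φ is an algebraic number, computable from the scheme and φ.

In particular, the partial and total errors of a sequential scheme are computable, and they can be compared exactly with any rational budget.

*Example.* Let Γ = {1,2}, let h be uniform on {0,1,2}, and write Rⁱ for the call of R with move push_i. Take S → R^{stay} ok and

$$R\,x\ \to\ \begin{cases} x & h(k)=0,\\ \mathsf{fail} & h(k)=1,\\ R^{1}\,(R^{2}\,(R^{1}\,x)) & h(k)=2.\end{cases}$$

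The third call repeats the first, so it succeeds whenever the first does. The success probability is the least nonnegative solution of z = (1 + z²)/3, and the total error is (√5 − 1)/2 ≈ 0.618. With fresh coins the equation would be z = (1 + z³)/3, and the error would be about 0.653.

We also need *partial* oracles, which may take an extra value ⊥. On reading ⊥, every nonterminal rewrites to a new rank-0 terminal stuck. This is again a keyed scheme.

Suppose that the run of a sequential scheme on h does not get stuck. It reads k exactly when the run on h[k ↦ ⊥] gets stuck. By Theorem 3.1, the predicate **"the run reads k" is therefore MSO-definable in h**.

## 4 Case Studies

### 4.1 Collision-Free Hashing

Let p be uniform. The collision-free hash specification of [1] charges (i − 1)/|V| credits for the i-th distinct key. A run that reads s keys thus pays s(s − 1)/(2|V|).

For any sequential keyed scheme, the event that two distinct keys are read and receive the same value is MSO-definable in h. Its exact probability is computable by Fact 4.

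The expected charge on terminating runs is computable as well. Apply Proposition 5.1 below to the formula that selects an ordered pair of distinct keys that are read. One can therefore determine exactly how much the union bound loses on a given program. No safety assumption is needed here.

### 4.2 Programs with Fresh Coins

A PHORS [16] has no keys. Each rule is either deterministic or of the form F x̄ → t_L ⊕_q t_R, with rational 0 < q < 1. In the second case F is *random*, and each use of its rule flips a fresh coin. We allow the terminals of a sequential scheme.

To give calls addresses, let Γ be the set of occurrences of nonterminals in right-hand sides. Replace an occurrence γ of G by the call of G with move push_γ. Each key then belongs to at most one *instance* F⟨k⟩.

**Definition 4.1.** A PHORS is *read-once* if no sequence of coin outcomes causes an instance of a random nonterminal to be rewritten twice.

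Instances of deterministic nonterminals may be rewritten any number of times.

**Theorem 4.2.** It is decidable whether a PHORS is read-once. If it is, the probability of every MSO property of its trace, and hence of every ω-regular property, is a computable algebraic number.

*Proof.* For the first claim, take V = {0,1} and replace ⊕ by a binary terminal. Let a random instance F⟨k⟩ emit a new event hit before its body when h(k) = 1. The PHORS fails to be read-once exactly when, for some h with a single 1, a branch of T(h) contains two hits. This is decidable by Theorem 3.1 and Fact 1.

For the second claim, let a value in V consist of independent coins, one for each random nonterminal and with its bias. Let F⟨k⟩ choose according to its own coin in h(k).

Consider a finite sequence of outcomes that can occur in a run of the PHORS. Because the PHORS is read-once, these outcomes are decided at distinct keys. The oracles that produce them therefore have probability equal to the product of the outcome probabilities. So both semantics give the same distribution on runs, and Theorem 3.2 applies. ∎

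There is a simple sufficient condition. A *chain* of a term u is a sequence u = u₀, u₁, …, in which u_{i+1} is an outermost argument of ground type inside u_i. The chain *collects* the symbols of each u_i that lie outside the ground arguments of u_i.

Call a PHORS *affine* if no chain of a body collects a non-ground parameter twice. Such a parameter may still occur in several alternative continuations. Every PHORS of order at most one is affine.

**Proposition 4.3.** Affine PHORS are read-once.

*Proof.* Fix a key k₀, and call an instance *special* if its key is a prefix of k₀. Let w be the largest number of special instances collected by a chain of the current term. Initially w = 1.

Consider a rewrite of F⟨k⟩ u₁ ⋯ u_j. A chain of the result follows a chain of the body, and then enters at most one outermost ground argument of the redex. Before doing so, it collects calls from the body. It also collects, at most once for each non-ground u_i, the symbols of u_i outside its ground arguments. Every chain of the redex collects all of these latter symbols.

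Thus the rewrite removes the contribution of the head and adds at most the number of special calls in the body. This number is at most one if k is a proper prefix of k₀, and zero otherwise. Hence w ≤ 1 throughout, and w = 0 after k₀ has been rewritten. From then on no special instance occurs. ∎

### 4.3 Two Keys

The restriction to one key per rule cannot simply be dropped. Suppose that rules could read and move two keys.

Even at order zero, with |Γ| = 1 and without pop, the two keys would be the heads of a one-way two-head automaton on the random tape h. Let one element of V be an end marker. The program can then succeed with positive probability exactly when the automaton accepts some word. That question is undecidable [22].

## 5 Almost-Sure Termination and Expected Running Time

In this section schemes are sequential. By Theorem 3.2, almost-sure termination is decidable at every order. We now measure how long termination takes.

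The set of keys read by a run is prefix-closed. Indeed, ε is read first, and every later key is obtained by one move from a key already read.

The *footprint* of a terminating run is the finite tree t obtained by restricting h to this set. Let L be the set of footprints, and let h_t extend t by ⊥. For t ∈ L, an oracle has footprint t exactly when it extends t. These events are disjoint, and have probabilities

$$p(t)=\prod_{k\in\operatorname{dom}t}p(t(k)).$$

**Proposition 5.1.** For every sequential keyed scheme and MSO formula ψ, one can decide whether $\sum_{t\in L}p(t)\,\#\psi(h_t)$ is finite. If it is, the sum is a computable algebraic number.

This gives all moments of the number of *distinct* keys read. Running time also counts repeated work. Fix an event tick, and let C be the number of ticks in a run. Putting a tick in front of every body makes C the number of rewrites.

We use the usual safety discipline, in the form corresponding to Damm's derived types [8, 15]. A scheme is *safe* if the following hold.

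1. In every type and each of its argument types, arguments appear in non-increasing order of their type order.
2. An argument u in a body contains no parameter of order less than ord(u).
3. An application supplies all the arguments of a given order together.

Safety allows arbitrary copying and composition of functions, at all orders.

**Theorem 5.2 (Running time).** For a safe sequential keyed scheme and an integer r ≥ 1, one can decide whether

$$\mathbb E\big[C^r\cdot \mathbf 1_{\text{the run terminates}}\big]$$

is finite. If it is, its value is a computable algebraic number. In particular, positive almost-sure termination is decidable.

For the last assertion, count all rewrites, and check both almost-sure termination and finiteness for r = 1.

*Example.* Let |Γ| = 1 and V = {0,1}, with p(1) = q. Write R⁺ for the call of R that pushes. Consider the safe order-two scheme with S → R^{stay} tick ok and

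$$R\,f\,x\ \to\ \begin{cases} b & h(k)=0,\\ R^{+}\,(R^{+}f)\,x & h(k)=1.\end{cases}$$

Let D be the length of the first key with value 0. Then Pr[D = n] = (1 − q)qⁿ.

- If b = f (tick x), then C = 2ᴰ + 1. The expectation is 1 + (1 − q)/(1 − 2q) for q < 1/2, and is infinite otherwise.
- If b = f (f x), then $C=2^{2^D}$. The expectation is infinite for every q > 0.

Both programs terminate almost surely, and both copy a random closure unboundedly often. They differ in the size of the factor that gets multiplied by itself. Lemma 6.5 turns this observation into a general test.

## 6 Semantic Model and Soundness

### 6.1 Programs as Infinite Terms

*Proof of Theorem 3.1.* Given h, define infinite λ-terms corecursively by

$$M_{F,k}\;=\;\lambda x_1\ldots x_j.\ t_{F,\mathrm{top}(k),h(k)}\big[\,(\lambda z.z)\,M_{G,m(k)}\,/\,G^m\,\big].$$

The identity applications make the definition guarded. Each M_{F,k} is closed, so no renaming is needed, and only finitely many variables and types occur. Head reduction of these terms performs the rewrites of Section 2.2. Hence the Böhm tree of M_{S,ε} is T(h).

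The term M_{S,ε} is the unfolding of a graph whose vertices pair a key with a position in one of finitely many rule templates. Its labels and edges are determined by top(k), h(k) and the moves. This graph is therefore an MSO transduction of h.

Translate φ first by Fact 3, and then backwards through this step by Fact 2. ∎

### 6.2 Summing over Footprints

A finite tree t lies in L exactly when the run on h_t terminates and reads every key of t. By Section 3, this is an MSO property of h_t.

Given ψ(Z̄), consider pairs (t, Z̄) with t ∈ L, finite sets Z̄, and h_t ⊨ ψ(Z̄). The *code* of such a pair is the restriction of (h_t, Z̄) to the least prefix-closed set containing dom t and all the Z_i.

**Lemma 6.1.** The codes are recognized by a computable deterministic bottom-up automaton on finite trees.

*Proof.* Take as states the types from Fact 1 for the conjunction of ψ with the definition of L. Every omitted subtree is the same tree, labelled ⊥ and with empty sets, so its type can be computed. Finally, check that no leaf has label ⊥ and lies in none of the sets. ∎

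*Proof of Proposition 5.1.* Give a node of a code weight p(v) if its label is v ∈ V, and weight 1 if its label is ⊥. The required sum is the total weight of accepted trees, where the weight of a tree is the product of its node weights.

Remove the states that occur in no accepting run. Let x_q be the total weight of the trees that reach state q. Decomposition at the root gives a system x = P(x), where P is polynomial with nonnegative rational coefficients. Iteration from zero sums trees by height, so (x_q) is the least solution in [0,∞].

Every remaining state occurs in an accepting context of positive weight. The sum is therefore finite exactly when all x_q are finite, that is, when the system has a nonnegative real solution. This condition and the least solution are first-order definable over the reals. Tarski's quantifier elimination [25] finishes the proof. ∎

### 6.3 Lowering the Order

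From now on the scheme is safe and has order n.

**Lemma 6.2.** One can compute steps Φ₀,…,Φ_n such that T(h) = Φ₀(Φ₁(⋯Φ_n(h)⋯)) for every partial oracle h.

*Proof.* At order zero, T(h) is the unfolding of a graph on keys and body positions. Sequences of calls that produce no terminal are contracted, and infinite such sequences become ⊥. This is one step.

For n ≥ 1, we use the order reduction of [8, 15]. Delete all ground arguments from types, so that oʳ → o becomes o. Translate each body as follows.

- The i-th ground parameter becomes a new constant π_i.
- A terminal a becomes a constant â.
- An application u u₁ ⋯ u_r to r ≥ 1 ground arguments becomes @_r u u₁ ⋯ u_r, with its subterms translated. Here @_r is a new terminal.
- Other applications and all moves are retained.

The result is a safe keyed scheme of order n − 1. Let T′(h) be its value tree.

By safety, the operator u in the third case contains no ground parameter of the surrounding rule. Consequently T(h) is obtained from T′(h) by reading â as a(π₁,…,π_r), where r is the rank of a, and reading @_r(u₀,…,u_r) as the substitution u₀[u₁/π₁,…,u_r/π_r].

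This is the cited reduction for finite schemes. It extends to keyed schemes by continuity. Both trees are limits of the trees of the finite schemes obtained by making all instances with long keys diverge.

This evaluation is a step. Number the children of @_r from 0. An @-node has a silent edge to child 0. To resolve π_i, walk upwards until an @-node is first entered from child 0, and take a silent edge to its child i. A node â has label a, and its i-th successor is found by resolving π_i at that node.

Contract silent paths, sending those that are infinite or reach ⊥ to ⊥. All of this is MSO-definable, and the unfolding is T(h). The lemma follows by induction on n. ∎

For t ∈ L, put

$$s_{n+1}(t)=h_t,\qquad s_j(t)=\Phi_j(s_{j+1}(t)).$$

Then s₀(t) is the finite trace of the run. The intermediate trees may be infinite. By Facts 1 and 2, we can decide whether an MSO sentence holds of s_j(t) for all t ∈ L.

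### 6.4 Counting with Circuits

A *circuit* is a possibly infinite, possibly cyclic graph. Its gates are constants 0 and 1, and gates + and × with two ordered inputs. It has an output gate, which we take to be a +-gate that is not an input of any gate.

A *proof* of a gate is a finite tree defined inductively:

- a 1-gate has one proof, and a 0-gate has none;
- a proof of a +-gate chooses one side and a proof of that input;
- a proof of a ×-gate consists of proofs of both inputs.

Let val(g) be the number of proofs of g. A circuit *over* a tree is one defined in that tree by an MSO transduction.

A gate is *relevant* if it occurs in a proof of the output. Equivalently, it is reachable from the output along a path of gates of nonzero value.

For each fixed B, the values capped at B are MSO-definable, since they form the least solution of monotone equations over a finite set. So relevance is MSO-definable too.

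If the output has finite value, the relevant gates form a **finite acyclic graph**. There are only finitely many proofs, each finite, and a relevant cycle would produce arbitrarily large proofs.

**Lemma 6.3.** Given a step Φ and a formula ψ(Z̄), one can construct a circuit over s′ whose output proofs correspond bijectively to the tuples of finite sets satisfying ψ in Φ(s′). Its 1-gates can be marked so that a proof has exactly |Z_i| leaves with mark i.

*Proof.* Let u be a vertex of the graph that Φ unfolds, and let s_u be the unfolding from u. The type e(u) of s_u with all sets empty is MSO-definable in s′, by Fact 2.

For each type q, introduce a gate (u,q). Its proofs will represent the tuples of finite subsets of s_u that have type q and are not all empty. Such a tuple is specified uniquely by:

- the indices i for which the root belongs to Z_i;
- for each successor u′, either the empty tuple, of type e(u′), or a tuple that is not all empty, of some type q′.

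We require that these data are not all empty and that their types compose to q.

Make (u,q) the sum over these finitely many alternatives. Each alternative is a product of one marked 1-gate for each index at the root, and of the gates (u′,q′) for the nonempty successors. Tests involving e(u′) are gates 0 or 1. Bounded sums and products are split into binary gates.

Induction on the depth of a tuple, and on the height of a proof, gives the bijection. The output sums over the accepting types at the root. It has one additional proof if the empty tuple satisfies ψ. ∎

### 6.5 Pumping Two Quantities

Consider a formula χ(X,Y) on the trees s_j(t), and assume that it has finitely many solutions in finite sets for each t ∈ L. Call χ *unbounded* if, for every M, some t ∈ L has a solution with |X|, |Y| ≥ M.

**Lemma 6.4.** It is decidable whether χ is unbounded. If it is, there is a constant c with the following property. For every M there is c_M such that, for every N, some t ∈ L has a solution with

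$$|t|\le cN+c_M,\qquad |X|\ge N,\qquad |Y|\ge M. \tag{1}$$

It is essential that c does not depend on M.

*Proof.* We use downward induction on j.

*Base case, j = n + 1.* Take the automaton of Lemma 6.1 for χ. Call a state *X-looping* if some context leads from that state back to itself and contains a node of X. Define *Y-looping* in the same way. We claim that χ is unbounded exactly when some accepting run contains both an X-looping state and a Y-looping state. This condition is decidable for a finite tree automaton.

Suppose such a run exists. Insert N copies of a fixed X-loop and M copies of a fixed Y-loop at the corresponding nodes. The result is accepted and satisfies (1).

Conversely, take a code with many X-nodes. Descend from its root, always choosing a child with the most X-nodes below it. A count x becomes at least (x − 1)/|Γ|, so the count takes many different values along this path. Two nodes with different counts must have the same state, and that state is X-looping. The same argument applies to Y.

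*Inductive step.* Apply Lemma 6.3 to χ. This gives a circuit over s_{j+1}(t) whose marks we call a and b. Its relevant part is finite and acyclic.

A *thread* consists of three directed paths of relevant gates. The first runs from the output to a ×-gate. The other two start at the two inputs of that gate. When one of these paths passes through a ×-gate and continues to one input, the other input is a *side input*. A side input may be *credited* to at most one of a and b, provided that it has a proof containing a leaf with that mark.

Let χ′(X′,Y′) say that there is a credited thread such that:

- every node of X′ carries a gate whose side input is credited to a;
- every node of Y′ carries a gate whose side input is credited to b.

Each of the three paths is simple, so it can be described by finitely many sets. Having a proof with a given mark is a reachability condition among relevant gates. Thus χ′ is an MSO formula, and it has finitely many solutions.

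A credited thread can be completed to a proof of the output, using a suitably marked proof at each credited side input. Every solution of χ′ therefore gives a solution of χ for the same t with

$$|X|\ge |X'|,\qquad |Y|\ge |Y'|. \tag{2}$$

Conversely, take a proof with at least 2ᵐ leaves of each mark. Follow a child with the most a-leaves until reaching a leaf. The count drops only at ×-nodes where both children contain a-leaves, and then by a factor of at most two. The path therefore has at least m such nodes. Choose a path for b in the same way.

These two paths end at different leaves, so they split at a ×-node and form a thread. At least m − 1 side inputs can be credited to each mark. We can hence credit ⌊(m − 1)/2⌋ to each, disjointly. A node carries boundedly many gates, and a gate occurs at most once on each of the three paths. So |X′| and |Y′| tend to infinity with m.

It follows that χ is unbounded exactly when χ′ is. The induction hypothesis and (2) give (1). ∎

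### 6.6 The Dichotomy

**Lemma 6.5.** Suppose that a circuit over s_j(t) has finite output value K(t) for all t ∈ L. An algorithm does one of the following:

- it correctly reports that $\sum_{t\in L}p(t)K(t)=\infty$;
- it constructs a formula ψ such that K(t) = #ψ(s_j(t)) for all t ∈ L.

*Proof.* For a relevant gate g, let deg(g) be the largest number of occurrences of g in a proof of the output. By acyclicity, these occurrences are at incomparable nodes of the proof. Their subproofs can be replaced independently, so

$$K(t)\ \ge\ \mathrm{val}(g)^{\deg(g)}. \tag{3}$$

*Describing the degree.* A *selection* chooses one relevant input at each relevant +-gate. It determines a proof in which the number of occurrences of g is the number of selected paths from the output to g. Some selection attains deg(g): work upwards from the leaves, always choosing an input that maximizes this number.

A *fork* is a ×-gate, reachable under the selection, both of whose inputs reach g under the selection. Suppose that g is reached and that there are f forks. Then the number of paths lies between f + 1 and 2ᶠ.

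For the lower bound, use induction on the acyclic graph. If a fork's inputs have P₁ and P₂ paths to g, then P₁ + P₂ − 1 = (P₁ − 1) + (P₂ − 1) + 1. For the upper bound, process the gates from inputs to output. The largest path count so far increases only at a fork, and then at most doubles.

*Describing the value.* Call a relevant gate *growing* if it is a +-gate with two nonzero inputs, or a ×-gate with both inputs of value at least 2. Suppose that y growing gates are reachable from g through relevant gates. Then

$$y+1\ \le\ \mathrm{val}(g)\ \le\ 2^{2^{y}}.$$

The lower bound follows by the same induction, using also

$$v_1v_2-1=(v_1-1)+(v_2-1)+(v_1-1)(v_2-1).$$

For the upper bound, start with the bound 2. It need only be increased at a growing gate, where squaring it suffices.

*The test.* Let χ(X,Y) say that, for some relevant g and some selection, every node of X carries a fork for g, and every node of Y carries a growing gate reachable from g through relevant gates. This is an MSO formula with finitely many solutions. Decide by Lemma 6.4 whether it is unbounded.

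*Unbounded case.* Let p₀ be the least of the probabilities p(v). By (1), (3) and the two lower bounds, for every M and N there is a footprint t with

$$p(t)K(t)\ \ge\ p_0^{\,cN+c_M}M^{N}.$$

Choose M > p₀^{−c} and let N grow. The sum is infinite.

*Bounded case.* Each node carries boundedly many gates. The two upper bounds therefore give B ≥ 1 such that, for all t ∈ L and all relevant g,

$$\mathrm{val}(g)\le B\quad\text{or}\quad \deg(g)\le B. \tag{4}$$

For fixed B, condition (4) is MSO-expressible. Indeed, for a given g, the largest number of its occurrences in a proof of each gate is computed by maxima and sums on the relevant graph, and can be capped at B + 1. We can therefore find B by testing B = 1, 2, … in turn.

Call a gate *large* if it is the output, or is relevant and has value greater than B. Call the other relevant gates *small*. A *local choice* at a large gate chooses one relevant side if the gate is +, and both sides if it is ×. For each chosen side whose input u is small, it also chooses a number in {1,…,val(u)}.

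An *annotation* assigns to each large gate a list of at most B local choices. The list at the output has length one. At every other large gate, its length equals the total number of times that this gate is chosen in all the lists.

We claim that there are exactly K(t) annotations. For a large gate g and an integer m ≥ 0, distributivity gives

$$\mathrm{val}(g)^m=\sum_{\substack{\text{lists of }m\\ \text{local choices at }g}}\ \ \prod_{\substack{\text{large inputs }u\text{ chosen,}\\ \text{with multiplicity}}}\mathrm{val}(u).$$

Start with the output, and apply this identity to the large gates in topological order. When g is reached, its exponent m is the number of times it has been chosen.

The choices made so far extend to a proof with at least m occurrences of g. Hence m ≤ deg(g) ≤ B, by (4) or because g is the output. At the end, the expansion has one term equal to 1 for each annotation. This proves the claim.

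There are boundedly many possible lists. An annotation can thus be encoded uniquely by finite sets of nodes, with one set for each possible list and each copy of a node. Its length conditions only require counting up to B + 1, so they are MSO-expressible. The resulting formula is ψ. ∎

*Proof of Theorem 5.2.* Let ψ₀ select an r-tuple of tick nodes. Then #ψ₀(s₀(t)) = C(t)ʳ, which is finite for every t ∈ L.

Suppose we have a formula ψ_j with #ψ_j(s_j(t)) = C(t)ʳ on L, where j ≤ n. Lemma 6.3 gives a circuit over s_{j+1}(t) with this output value. Lemma 6.5 either reports that the required expectation is infinite, or gives a formula ψ_{j+1} with the same property on s_{j+1}(t).

If no stage reports infinity, then after n + 1 stages

$$\mathbb E\big[C^r\cdot\mathbf 1_{\text{the run terminates}}\big]=\sum_{t\in L}p(t)\,\#\psi_{n+1}(h_t).$$

Proposition 5.1 decides whether this sum is finite, and computes it if so. ∎

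## 7 Related Work

*Logics for error bounds.* Eris [1] supplies the notions of partial and total error used here, and its hash examples suggested our source of randomness. It handles mutable higher-order state and infinite data, which we do not. Elton [17] develops error reasoning against unknown adversaries. These logics provide proof rules, whereas we compute exact answers for a restricted language.

*Probabilistic higher-order model checking.* Theorem 3.2 contains Ong's theorem [20] by ignoring the oracle. Through Theorem 4.2, it contains the decidability of quantitative ω-regular model checking for first-order recursion [10, 11].

The closest decidability results at higher order concern termination with fresh coins. Li, Murawski and Ong [18] treat affine additive PHORS, and Proposition 4.3 adapts their idea of affine use to our syntax. Dal Lago, Fiorillo and Pistone [7] obtain larger classes with algebraic generating functions, using bounded exponentials.

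Theorem 4.2 handles infinite traces and unrestricted use of deterministic higher-order functions. We do not claim that it contains every class in [7]. To our knowledge, no earlier decidability result allows arbitrary copying of recursively constructed random closures at all orders.

*Memoized randomness and transducers.* Stochastic memoization is a primitive of Church [14], and deriving random values by hashing a path underlies splittable generators [3]. For a fixed oracle, a keyed scheme resembles a high-level tree transducer [9] that walks on the oracle tree. Theorem 3.1 is an application of [23], and we claim no new automata theory for it.

*Growth and average-case analysis.* Passing from automata to algebraic generating functions, as in Proposition 5.1, is classical in automatic average-case analysis [12]. The order reduction in Lemma 6.2 is due to Damm and to Knapik, Niwiński and Urzyczyn [8, 15]. Replacing a large tree by a few paths with many branchings is an idea from the diagonal problem for recursion schemes [4].

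Dichotomies between bounded copying and faster growth are familiar for tree transducers [5, 13], and for tree automata with costs [2]. Lemma 6.5 is a tool of this kind. It places the threshold at exponential growth, which is what the expectation requires.

## 8 Conclusions and Future Work

With one hashed key per call, higher-order recursion and randomness admit exact quantitative verification. Error bounds and all MSO probabilities are computable at every order. Under safety, so are all moments of the running time.

The main open question is whether safety can be removed from Theorem 5.2. Our proof uses it only in Lemma 6.2. Without it, lowering the order leaves variable bindings that need not be MSO-definable in the intermediate trees. It would also be useful to determine the precise complexity at each order, and to turn the polynomial systems of Section 6.2 into Eris proofs that can be checked and combined with proofs about other parts of a program.
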